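# Valid *t*-ratio Inference beyond the Single-Instrument IV Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one instrument and one endogenous regressor, a large first-stage $F$ justifies the usual critical values for the robust $t$-ratio. We show that this is true in no other linear IV model. With $k$ instruments and $p$ endogenous regressors, we classify the critical value that is needed when the first stage is arbitrarily strong. It is about $\sqrt k$ when $p=1$: with ten instruments, a nominal 5 percent test can reject 92 percent of the time however large the effective $F$. It is finite but at least exponential in $p$ when $k=p$. It is infinite when $k>p\ge2$, where every $tF$-type test has size one. We give valid $F$-dependent critical values in all cases where they exist. We then introduce a statistic $G$ for which one critical value function, equal to $1.96+K/G$ for large $G$, is valid for every $k$, $p$ and error covariance. The order $1/G$ cannot be improved.

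## 1 Introduction

Take a linear instrumental variable (IV) model with $p$ endogenous regressors $x_i$ and $k\ge p$ excluded instruments $z_i$, with controls partialled out:

$$y_i=x_i'\beta+u_i,\qquad E[z_iu_i]=0. \tag{1}$$

The standard way to learn about one coefficient is to compute two-stage least squares (2SLS) with a robust standard error and compare the $t$-ratio with 1.96. A first-stage $F$ statistic is reported as evidence that the comparison can be trusted.

For $k=p=1$, Lee, McCrary, Moreira and Porter (2020, 2022; henceforth LMMP) determined what that evidence is worth. The critical value 1.96 gives a 5 percent test once $F>104.7$, and their $tF$ procedure supplies larger critical values for smaller $F$. These numbers hold under heteroskedasticity, clustering and autocorrelation. LMMP close by asking what happens in over-identified models.

For larger models, Stock and Yogo (2005) give thresholds that bound size distortions, but only under homoskedasticity. The robust tests of Montiel Olea and Pflueger (2013) and Lewis and Mertens (2025) bound bias. We know of no first-stage rule that has been shown to control the size of the robust $t$-test in these models. The working presumption is that a large enough effective $F$ does so approximately, and Andrews, Stock and Sun (2019) report simulation evidence in its favor.

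We ask three questions. 1) Can any first-stage diagnostic justify 1.96 when $(k,p)\neq(1,1)$? 2) For which models does a $tF$ procedure exist, and how large must its critical values be? 3) If the first stage is not enough, what should be reported?

The answer to the first question is no. For every first-stage diagnostic there are designs that pass it with probability near one and in which the $t$-test over-rejects. This happens already with independent observations. In over-identified models it happens even when the first-stage errors are homoskedastic.

The answer to the second question is a classification. With one regressor, the smallest 5 percent critical value that a large $F$ can justify lies between the 95th percentiles of the $\chi_{k-1}$ and $\chi_k$ distributions. In just-identified models it is finite, but it is at least 5.7 for two regressors, 23 for three and 1,274 for five. In over-identified models with two or more regressors, no finite critical value works.

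The answer to the third question is a single number $G$. It is the effective $F$, divided by $kp$ and multiplied by the squared ratio of the robust standard error to a homoskedastic benchmark. One function of $G$ gives valid critical values in every linear IV model, and it converges to 1.96 at the best possible rate.

The closest earlier warning is due to Andrews (2018), who found large distortions when the *robust* $F$ is very large. In his designs the *effective* $F$ is small and detects the problem (Windmeijer 2025). In ours, both diverge. The mechanism also differs from that of Dufour (1997), since the first stage moves away from non-identification.

On the constructive side, Lee et al. (2023a) refine $tF$ for $k=p=1$. Lee et al. (2023b) derive conditional critical values for the robust Wald test of the whole vector $\beta$. Those depend on the full covariance matrix, and our lower bounds show that some dependence beyond the first stage is unavoidable. For a single coefficient among several, existing robust intervals rely on projection or on two-step constructions (Chaudhuri and Zivot 2011; Andrews 2018). Ours are the usual estimate plus or minus a multiple of the usual standard error.

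Section 2 describes current practice and the model. Section 3 states the results, Section 4 proves them, and Section 5 concludes.

## 2 Inference with Several Instruments: Practice and Model

Let $Y$ ($k\times1$) and $X$ ($k\times p$) be the reduced-form and first-stage coefficient estimates, each premultiplied by $(\sum_i z_iz_i')^{1/2}$. Like LMMP, we work in the limit experiment of Staiger and Stock (1997):

$$Y=X\beta+U,\qquad X=\Pi+V. \tag{2}$$

The errors $(U,V)$ are jointly normal with mean zero and a positive definite covariance matrix. A *design* consists of this covariance and a matrix $\Pi$ of any rank.

The covariance of $(Y,X)$ is consistently estimable and is treated as known. The researcher therefore knows

$$\Sigma(b)=\operatorname{Var}(Y-Xb),\qquad \Sigma_V=\operatorname{Var}(\operatorname{vec}V),\qquad \Psi=E[V'V].$$

With $a=(1,0,\dots,0)'$ and $\omega=X(X'X)^{-1}a$, the reported statistics are

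$$\hat\beta=(X'X)^{-1}X'Y,\qquad SE^2=\omega'\Sigma(\hat\beta)\omega,\qquad t=\frac{\hat\beta_1-\beta_1}{SE},\qquad F=\lambda_{\min}(\Psi^{-1}X'X).$$

Here $SE$ is the usual robust standard error and $F$ is the statistic of Lewis and Mertens (2025). It reduces to the effective $F$ when $p=1$, and to LMMP's $F$ when $k=p=1$. Other linear combinations of $\beta$, and GMM with a fixed weight matrix, are covered by transforming the regressors or the instruments.

Practice varies in which first-stage statistic is used, so we allow all of them. Let $J=(I_p,0)'$ be $k\times p$. A *first-stage screen* is any pass-or-fail rule based on $(X,\Sigma_V)$ that is passed with probability tending to one when $\Pi=MJ$, $M\to\infty$ and $\Sigma_V$ is fixed. Any threshold on the effective, robust, rank or conditional $F$ statistics is a screen. Our lower bounds also apply to the Montiel Olea–Pflueger test, whose critical value is bounded above by a function of $\Sigma_V$.

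Following LMMP, we never reject when the screen is failed. This is the convention most favorable to the screen. The *size* of a screened test with critical value $c>0$ is thus

$$\sup_{\text{designs}}\Pr[\,|t|>c\text{ and the screen is passed}\,].$$

Every design arises from actual data. Take $n$ independent clusters of $k$ observations each, and use the position dummies as instruments. Let the first-stage coefficients be $\Pi/\sqrt n$, and give the errors within a cluster the required normal distribution.

Some designs need no clustering. Suppose $[U,V]=\sum_g\xi_g\,w_gv_g'$, with independent standard normal $\xi_g$ and fixed vectors $w_g,v_g$. Give a small share $\pi$ of independent observations the instrument vector $w_g$ and the error covariance $v_gv_g'/\pi$. Use the remaining, error-free, observations to make the instruments orthonormal. We call such designs *purely heteroskedastic*.

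## 3 Valid *t*-based Inference: Results and Implications

Fix a level $\alpha\in(0,0.2]$. Numerical values refer to $\alpha=0.05$. Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail, and let $Z$ denote a standard normal variable. Write $q_j$ for the $1-\alpha$ quantile of $\chi^2_j$, and put $z=\sqrt{q_1}$.

### 3.1 What a first-stage screen can deliver

The next three results hold for every first-stage screen.

**Result 1a.** *Let $k>p$, and let $Q\sim\chi^2_{k-p}$ be independent of $Z$. For every $m\ge0$, the size is at least*

$$\Pr\Big[\,|mZ+Q|>c\sqrt{m^2+Q}\,\Big]. \tag{3}$$

*In particular, it is at least $\Pr[\chi^2_{k-p}>c^2]$, and it is strictly greater than $2\bar\Phi(c)$.*

**Result 1b.** *Let $p\ge2$. For every $b\ge 0$, the size is at least $\Pr[\,|Z^2+2bZ|>2c|Z+b|\,]$. In particular, it is strictly greater than $2\bar\Phi(c)$. It is at least 0.138 when $c=1.96$, and it exceeds 0.05 for all $c\le5.7$.*

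**Result 1c.** *Let $k>p\ge2$. The size equals one for every finite $c$.*

Together with LMMP's threshold of 104.7, these results show that **a first-stage screen can justify the critical value 1.96 if and only if $k=p=1$.** Section 4.1 shows that this equivalence remains true if only purely heteroskedastic designs are allowed. Results 1a and 1b also hold with $\Sigma_V$ fixed at any positive definite matrix, so inspecting the first-stage covariance does not help.

The design behind Result 1a is simple. The instruments are $k$ group dummies. One group has a strong first stage, with coefficient $M$, and little outcome noise. The other groups have no first stage, and their outcome errors are noisy and endogenous. The robust standard error is small because 2SLS puts little weight on the noisy groups. But those weights are correlated with the noise, and the resulting bias is comparable to the standard error.

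**Remark.** Moderate heteroskedasticity can matter. In this design the standard deviation of the outcome error in the strong group is $m/M$ times that in the others, and $F\approx M^2/k$. With $k=10$ and $F\approx100$, a ratio of about one-third corresponds to $m=10$. The limiting formula (3) then gives a rejection rate of roughly 15 percent.

### 3.2 Critical values that depend on *F*

Define the smallest critical value that a large $F$ can justify:

$$c^*(k,p)=\inf\Big\{c:\ \sup_{\text{designs}}\Pr[\,|t|>c,\ F>\bar F\,]\le\alpha\ \text{ for some }\bar F<\infty\Big\}.$$

Given a constant $\bar c$, let

$$c(F)=\frac{\bar c}{1-p\bar c/\sqrt F}\quad\text{if }F>p^2\bar c^2,\qquad c(F)=\infty\quad\text{otherwise}. \tag{4}$$

We call a critical value function *valid* if $|t|$ exceeds it with probability at most $\alpha$ in every design.

**Result 2a.** *Let $p=1$. The function (4) with $\bar c=\sqrt{q_k}$ is valid. We have $c^*(1,1)=z$. For $k\ge2$, we have $c^*(k,1)>z$ and*

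$$\sqrt{q_{k-1}}\le c^*(k,1)\le\sqrt{q_k}.$$

**Result 2b.** *Let $k=p\ge2$. The function (4) with $\bar c=p(8p/\alpha)^{p-1}$ is valid, and*

$$\frac{3}{4p}\Big(\frac{0.48}{\alpha}\Big)^{p-1}\le c^*(p,p)\le p\Big(\frac{8p}{\alpha}\Big)^{p-1}.$$

**Result 2c.** *Let $k>p\ge2$. Every critical value function of $F$ that is bounded on compact subsets of some half-line $(\bar F,\infty)$ gives a test of size one. Thus $c^*(k,p)=\infty$.*

Result 2a answers LMMP's question for one regressor. A $tF$ procedure exists, and the limit of (4) is sharp to within one degree of freedom.

Result 2b shows that $c^*(p,p)$ has exact order $\alpha^{-(p-1)}$ for fixed $p$. The reason is that, at any first-stage strength, the IV $t$-ratio can coincide with the delta-method statistic of an arbitrary polynomial of degree $p$.

Result 2c rules out even critical values that increase with $F$. Table 1 collects some numbers.

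**Table 1: Nominal 5 percent tests with an arbitrarily strong first stage**

| $(k,p)$ | Size with $c=1.96$ | $c^*(k,p)$ |
|---|---|---|
| (1, 1) | 0.05 (LMMP) | 1.96 |
| (2, 1) | > 0.05 | above 1.96, at most 2.45 |
| (3, 1) | ≥ 0.146 | 2.44 to 2.80 |
| (5, 1) | ≥ 0.427 | 3.08 to 3.33 |
| (10, 1) | ≥ 0.921 | 4.11 to 4.28 |
| (2, 2) | ≥ 0.138 | finite, ≥ 5.7 |
| (3, 3) | ≥ 0.138 | finite, ≥ 23 |
| (5, 5) | ≥ 0.138 | finite, ≥ 1,274 |
| $k>p\ge2$ | 1 | ∞ |

### 3.3 Using *t* and *G*: one procedure for all linear IV models

The first stage cannot reveal whether $SE$ is small relative to the overall noise in the outcome equation. To measure this, replace $\Sigma(\hat\beta)$ by its average eigenvalue in the formula for the standard error, and compare:

$$SE_0^2=\frac{\operatorname{tr}\Sigma(\hat\beta)}{k}\,|\omega|^2,\qquad G=\frac{F}{kp}\cdot\frac{SE^2}{SE_0^2}. \tag{5}$$

Under homoskedasticity, $SE_0=SE$. When $k=p=1$, $G=F$.

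**Result 3a.** *Let $z'>0$ and $r\ge1.25$ satisfy $2\bar\Phi(z')+4\bar\Phi(r)\le\alpha$. For all $k\ge p\ge1$, the following critical value function is valid:*

$$c(G)=\frac{z'+r^2/\sqrt G}{(1-r/\sqrt G)^2}\quad\text{if }G>r^2,\qquad c(G)=\infty\quad\text{otherwise}.$$

At the 5 percent level one may take $z'=2$ and $r=3.1$. The critical value is then about 6.2 at $G=100$, 2.8 at $G=1{,}000$ and 2.2 at $G=10{,}000$. The interval $\hat\beta_1\pm c(G)\,SE$ has correct coverage whatever the other coefficients are. This version is explicit but conservative. The next result gives the sharp rate.

**Result 3b.** *There are constants $K$ and $\bar G$, depending only on $\alpha$, such that for all $k\ge p\ge1$ and all designs,*

$$\Pr[\,|t|>z+K/G,\ G>\bar G\,]\le\alpha .$$

*Conversely, for any $k>p$, no valid critical value function of $G$ satisfies $c(G)=z+o(1/G)$ as $G\to\infty$.*

If $\Sigma(\hat\beta)$ has condition number $\kappa$, then $G\ge F/(kp\kappa)$. This has two consequences.

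First, under conventional strong-instrument asymptotics, $G$ grows like the sample size $n$. The interval of Result 3b is then longer than the usual one by a factor of only $1+O_p(1/n)$.

Second, the failures in Sections 3.1 and 3.2 require $\kappa$ to grow with $F$. They are invisible in the first stage, but $G$ detects them.

## 4 Derivations

Write $\delta=\hat\beta-\beta=X^+U$, where $X^+=(X'X)^{-1}X'$. The estimation error is $\delta_1=\omega'U$. Let $(U^*,V^*)$ be an independent copy of $(U,V)$, and let $\|\cdot\|_*$ be the $L^2$ norm over this copy, with the data held fixed. Then

$$SE=\|\omega'(U^*-V^*\delta)\|_* . \tag{6}$$

When convenient, we write $U=U(\varepsilon)$ and $V=V(\varepsilon)$ as linear functions of a standard normal vector $\varepsilon$.

**Singular examples.** Our lower bounds start from singular covariance matrices. To obtain proper designs, add $\eta$ times an independent standard normal variable to each entry, and let $\eta\to0$. The error and the standard error converge for every realization at which $X$ has full rank. Rejection is a strict inequality, $|\delta_1|>c\,SE$. By Fatou's lemma, the lower limit of its probability is therefore at least the probability in the singular example.

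**Normalization.** The statistics $t$, $F$ and $G$ do not change if we replace $(X,\beta,a)$ by $(XT,T^{-1}\beta,T'a)$ for a nonsingular $T$, or if we rescale $Y$ or $a$. For upper bounds we may therefore assume that $\Psi=I_p/p$ and $E|U|^2=1$. In particular $E\|V\|_F^2=1$, where $\|\cdot\|_F$ is the Frobenius norm.

Let $\lambda$ be the smallest singular value of $X$, and put $\hat s^2=\operatorname{tr}\Sigma(\hat\beta)$. Under this normalization,

$$F=p\lambda^2,\qquad \sqrt G=\frac{\lambda\,SE}{\hat s\,|\omega|}\le\lambda,\qquad |\hat s-1|\le|\delta|\le\frac{|U|}{\lambda}. \tag{7}$$

### 4.1 The *t*-ratio at infinite strength: Results 1a–1c

Define $A_j=-V_{1j}$ for $2\le j\le p$, and $A_j=V_{j1}$ for $p<j\le k$.

**Lemma 1.** *Let $(\tilde U,V)$ be any centered jointly normal pair, possibly singular. Put*

$$N=\tilde U_1+\sum_{j=2}^kA_j\tilde U_j,\qquad S=\Big\|\tilde U_1^*+\sum_{j=2}^kA_j\tilde U_j^*+\sum_{j=2}^pA_j^*\tilde U_j\Big\|_* .$$

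*Every screened test has size at least $\Pr[\,|N|>cS\,]$. If $\Sigma_V$ is positive definite, this holds already over designs with that $\Sigma_V$.*

*Proof.* Suppose first that $(\tilde U,V)$ is nonsingular. Take $\Pi=MJ$, $U_1=\tilde U_1/M$, and $U_j=\tilde U_j$ for $j\ge2$. Fix a realization and let $M\to\infty$. Since

$$(X'X)^{-1}=M^{-2}\{I-(J'V+V'J)/M+O(M^{-2})\},$$

we have $\omega_1=M^{-1}+O(M^{-2})$ and $\omega_j=A_jM^{-2}+O(M^{-3})$ for $j\ge2$. Also $\delta_1=O(M^{-2})$, and $\delta_j=\tilde U_j/M+O(M^{-2})$ for $2\le j\le p$.

Substituting into $\delta_1=\omega'U$ and (6) gives $M^2\delta_1\to N$ and $M^2SE\to S$. The screen is passed with probability tending to one, so Fatou's lemma proves the claim.

In the singular case, perturb $\tilde U$ as described above, and perturb $V$ only if $\Sigma_V$ is singular. Apply the first part for each $\eta>0$, and then let $\eta\to0$. ∎

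In the choices below, any coordinate of $\tilde U$ that is not mentioned is zero.

**Proof of Result 1a.** Take any positive definite $\Sigma_V$, and let $A=(A_{p+1},\dots,A_k)'$. Set $(\tilde U_{p+1},\dots,\tilde U_k)'=\operatorname{Var}(A)^{-1}A$ and $\tilde U_1=mZ$, with $Z$ independent of $V$. With $Q=A'\operatorname{Var}(A)^{-1}A$, we get $N=mZ+Q$ and $S^2=m^2+Q$. This proves (3). The choice $m=0$ gives the $\chi^2$ bound.

For $m>0$, expression (3) equals $E[\bar\Phi(x-Q/m)+\bar\Phi(x+Q/m)]$, where $x=c\sqrt{1+Q/m^2}$. We have $\bar\Phi''(c)=c\varphi(c)$, and $EQ^2-EQ=\nu(\nu+1)$ with $\nu=k-p$. Taylor's theorem therefore shows that (3) equals

$$2\bar\Phi(c)+\nu(\nu+1)\,c\varphi(c)\,m^{-2}+O(m^{-4}), \tag{8}$$

uniformly for bounded $c$. This exceeds $2\bar\Phi(c)$ for large $m$. ∎

**Proof of Result 1b.** Take any positive definite $\Sigma_V$, and let $\sigma^2=\operatorname{Var}(A_2)$ and $Z=A_2/\sigma$. Set $\tilde U_2=Z/\sigma$ and $\tilde U_1=2bZ$. Then $N=Z^2+2bZ$ and $S=2|Z+b|$.

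Put $s=\sqrt{b^2+c^2}$. We have $|N|>cS$ exactly when $|Z+b|<s-c$ or $|Z+b|>s+c$. The probability of this event is

$$\bar\Phi(c+(s-b))+\bar\Phi(c-(s-b))+\bar\Phi(s+b+c)-\bar\Phi(s+b-c).$$

As $b\to\infty$, it equals $2\bar\Phi(c)+c^5\varphi(c)/(4b^2)+o(b^{-2})$, which exceeds $2\bar\Phi(c)$.

Now take $b=\sqrt2$. The event $|Z+b|<s-c$ alone has probability above 0.138 at $c=1.96$, and above 0.0507 at $c=5.7$. ∎

**Proof of Result 1c.** Take $A_2=\tilde U_2=\tilde U_{p+1}=Z$ and $A_{p+1}=-2Z$. Then $N=-Z^2$ and $S=\|ZZ^*-2ZZ^*+Z^*Z\|_*=0$. ∎

**Purely heteroskedastic designs.** Let $\Sigma_V=I$. In the construction for Result 1a, the rows of $[U,V]$ are independent. It is therefore a group-dummy design with a homoskedastic first stage.

For $p\ge2$, let $\tilde U_2=B$ be standard normal and independent of $V$, and set $\tilde U_1=\sqrt2(A_2+B)$. Each independent source of noise, including the perturbations, enters only one row or one column of $[U,V]$. So this design is also purely heteroskedastic. Here

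$$N=(A_2+\sqrt2)(B+\sqrt2)-2,\qquad S^2=(A_2+\sqrt2)^2+(B+\sqrt2)^2.$$

Since $N\le S^2/2-2$, we have $N<-cS$ whenever $S<\sqrt{c^2+4}-c$. The variable $S^2$ is $\chi^2_2$ with noncentrality 4. At $c=1.96$, the first two terms of its Poisson mixture representation give

$$\Pr[S^2<0.706]\ge e^{-2}\big(\Pr[\chi^2_2<0.706]+2\Pr[\chi^2_4<0.706]\big)>0.053 .$$

Thus 1.96 fails under heteroskedasticity alone for every $(k,p)\ne(1,1)$.

### 4.2 Critical values based on *F*: Results 2a–2c

Both validity claims follow from one implication. Suppose that

$$SE\ge|\delta_1|\,\big(1/\bar c-p/\sqrt F\big) \tag{9}$$

on an event of probability at least $1-\alpha$. Then $|t|\le c(F)$ on that event, so (4) is valid. Since $c(F)$ decreases to $\bar c$, it also follows that $c^*\le\bar c$.

**Proof of Result 2a.** The statistic $U'\operatorname{Var}(U)^{-1}U$ of Anderson and Rubin (1949) is at most $q_k$ with probability $1-\alpha$. On that event, the Cauchy–Schwarz inequality gives $|\delta_1|=|\omega'U|\le\sqrt{q_k}\,\|\omega'U^*\|_*$. Also,

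$$\|\omega'V^*\|_*\le|\omega|\,\Psi^{1/2}=1/\sqrt F.$$

The triangle inequality in (6) now gives (9) with $\bar c=\sqrt{q_k}$.

The lower bounds for $k\ge2$ follow from Result 1a and the continuity of (3) in $c$. For $k=1$, Lemma 1 with $\tilde U_1=Z$ gives $c^*\ge z$. ∎

**Proof of Result 2b: upper bound.** By Cramer's rule, $\delta_1=D/\Delta$, where $\Delta=\det X$ and $D=\det[U,X_2,\dots,X_p]$. Here $X_j$ denotes the $j$th column of $X$.

Regard these as functions of $\varepsilon$. Since $d\delta=X^{-1}(dU-dV\,\delta)$, we have $SE=|\nabla\delta_1|$. Hence

$$SE\ge\frac{|\nabla D|}{|\Delta|}-|\delta_1|\frac{|\nabla\Delta|}{|\Delta|}.$$

The ratio $|\nabla\Delta|/|\Delta|=\|\operatorname{tr}(X^{-1}V^*)\|_*$ is invariant to the normalization. Under the normalization it is at most $\|X^{-1}\|_F\le\sqrt p/\lambda=p/\sqrt F$. So (9) holds whenever $|D|\le\bar c\,|\nabla D|$.

The function $D$ is a polynomial of degree at most $p$ in $p^2$ independent standard normal variables, and it vanishes at the origin. It remains to show that every such polynomial satisfies

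$$\Pr[\,|D|>c|\nabla D|\,]\le8p\,(p/c)^{1/(p-1)}, \tag{10}$$

because the right side equals $\alpha$ at $c=\bar c$.

We use the Remez inequality (Borwein and Erdélyi 1995, §5.1). It states that if $h$ is a real polynomial of degree at most $d$, and $E$ is a subset of positive measure of an interval $I$, then

$$\sup_I|h|\le(4|I|/|E|)^d\sup_E|h|.$$

Its use along lines to obtain small-ball bounds is standard; see Carbery and Wright (2001).

Write the normal vector as $\rho\theta$, with $|\theta|=1$ and $\rho\sim\chi_{p^2}$ independent of $\theta$. Fix $\theta$ and put $h(r)=D(r\theta)$. Since $|\nabla D|\ge|h'(\rho)|$, it suffices to bound the probability that $\rho$ lies in

$$E=\{r>0:|h(r)|>c|h'(r)|\}.$$

We may assume $h\not\equiv0$. For $\ell>0$, let $\mu=\max_{[0,\ell]}|h'|>0$. Because $h(0)=0$, we have $|h'|\le\ell\mu/c$ on $E\cap[0,\ell]$. The Remez inequality applied to $h'$ gives

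$$|E\cap[0,\ell]|\le4c^{-1/(p-1)}\ell^{\tau},\qquad \tau=p/(p-1).$$

The density $f$ of $\rho$ is unimodal with mode $r_0<p$, and Stirling's formula gives $f(r_0)\le1$. For every $r$, we have $f(r)\le\int_{\max(r,r_0)}^\infty(-f')$. Fubini's theorem and an integration by parts yield

$$\Pr[\rho\in E]\le4c^{-1/(p-1)}\int_{r_0}^\infty(-f'(\ell))\,\ell^\tau\,d\ell\le4c^{-1/(p-1)}\big(p^\tau+\tau E\rho^{\tau-1}\big).$$

Finally, $E\rho^{\tau-1}\le p^{\tau-1}$ by Jensen's inequality, and $\tau\le p$. This proves (10).

**Proof of Result 2b: lower bound.** Let $h(x)=\sum_{j=1}^ph_jx^j$ be any polynomial vanishing at zero. We encode Horner's rule in the IV equations, a simple case of the determinantal representation of formulas in Valiant (1979). Take

$$\Pi=MI_p,\qquad V_{j,j+1}=-Z\ \ (j<p),\qquad U_j=h_jM^jZ,$$

with all other entries of $V$ equal to zero. Solving $X\delta=U$ from the last row upward gives

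$$\delta_j=M^{j-1}\sum_{i\ge j}h_iZ^{i-j+1}.$$

Hence, for every $M$, we have $\delta_1=h(Z)$ and $SE=|\nabla\delta_1|=|h'(Z)|$.

After a small perturbation, $\Psi\preceq2I$, so $F$ is at least half the squared smallest singular value of $X$. In the unperturbed limit that singular value is at least $M-|Z|$. Let $\eta\to0$ and then $M\to\infty$. For every threshold $\bar F$, the size is at least $\Pr[\,|h(Z)|>c|h'(Z)|\,]$.

Choose $h(x)=(1+x)^p-1$, and put $w=\alpha/0.48<1/2$. On the event $|1+Z|\le w$, we have $|h(Z)|>3/4$ and $|h'(Z)|\le pw^{p-1}$. This event has probability

$$2\varphi(1)\int_0^we^{-x^2/2}\cosh x\,dx\ \ge\ 2\varphi(1)\,w\,(1-w^4/20)\ >\ \alpha .$$

So every $c\le3/(4pw^{p-1})$ has size above $\alpha$. ∎

**Proof of Result 2c.** For $(k,p)=(3,2)$, take

$$X=\begin{pmatrix}M&-Z\\0&M\\-2Z&0\end{pmatrix},\qquad U=\begin{pmatrix}0\\Z\\Z\end{pmatrix}.$$

With $d=M^2+2Z^2$, direct calculation gives

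$$\delta=\frac1d\begin{pmatrix}-Z^2\\MZ\end{pmatrix},\qquad \omega=\frac1{d^2}\begin{pmatrix}M^3\\M^2Z\\-2Z(M^2+Z^2)\end{pmatrix},\qquad U^*-V^*\delta=Z^*\begin{pmatrix}MZ/d\\1\\M^2/d\end{pmatrix}.$$

The last two vectors are orthogonal. Thus $SE=0$ for every $M$, while $\delta_1\ne0$ almost surely.

For general $k>p\ge2$, place these rows at instruments $1$, $2$ and $p+1$. Set $X_{jj}=M$ for $3\le j\le p$, and set all other entries of $X$ and $U$ to zero. This changes neither $\delta_1$ nor $SE$.

Now perturb the design. As $\eta\to0$, $|t|\to\infty$ almost surely. At the same time, $F=1/\lambda_{\max}((X'X)^{-1}\Psi)$ converges to a finite limit $F_M$. On the event $F_M>\bar F$, the critical value stays bounded and the test eventually rejects. Since $F_M\to\infty$ as $M\to\infty$, the size is one. ∎

### 4.3 Critical values based on *G*: Results 3a and 3b

We use the normalization (7) throughout. If $\Pi$ has full rank, define

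$$\bar\omega=\Pi(\Pi'\Pi)^{-1}a,\qquad \bar\sigma=\|\bar\omega'U^*\|_*,\qquad Z=\bar\omega'U/\bar\sigma\sim N(0,1).$$

Suppose that $X$ moves along a line of full-rank matrices with velocity $W$, and let $P=XX^+$. Differentiating $\omega=X(X'X)^{-1}a$ gives

$$\dot\omega=L\omega,\qquad L=(I-P)WX^+-(X^+)'W'. \tag{11}$$

The two terms of $L\omega$ are orthogonal. The first involves only $(I-P)W$. The second involves only $PW$, because $P\omega=\omega$. Therefore

$$|\dot\omega|\le\|W\|_F\,|\omega|/\lambda. \tag{12}$$

**Proof of Result 3a.** Székely and Bakirov (2003) prove that a nonnegative quadratic form in centered normal variables, with mean one, exceeds $x$ with probability at most $\Pr[\chi^2_1>x]$ whenever $x\ge1.54$. Hence $|U|\le r$ and $\|V\|_F\le r$ both hold outside an event of probability at most $4\bar\Phi(r)$.

Suppose these bounds hold and $G>r^2$, and put $y=r/\sqrt G<1$. By (7), $r/\lambda\le y$. In particular, $\Pi$ has full rank.

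Along the path $X-sV$, $0\le s\le1$, the smallest singular value is at least $\lambda-sr$. Integrating (12) gives $|\bar\omega-\omega|\le|\omega|\,r/(\lambda-r)$.

By (7) again, $|\delta|\le r/\lambda$ and $\hat s\ge1-y$. Hence $r|\omega|/\lambda\le SE\cdot y/(1-y)$, and so

$$|\omega|\,|\delta|\le\frac{y}{1-y}\,SE,\qquad |\bar\omega-\omega|\le\frac{y}{(1-y)^2}\,SE .$$

From (6),

$$\bar\sigma\le SE+|\bar\omega-\omega|+|\omega|\,|\delta|\le\frac{SE}{(1-y)^2}.$$

If also $|Z|\le z'$, then

$$|\omega'U|\le\bar\sigma z'+r\,|\bar\omega-\omega|\le\frac{z'+ry}{(1-y)^2}\,SE=c(G)\,SE .$$

The rejection probability is therefore at most $4\bar\Phi(r)+2\bar\Phi(z')$. ∎

**Proof of Result 3b.** Below, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$. The same is true of a sufficiently small constant $\eta_0>0$.

Put $R(v)=(|U(v)|^2+\|V(v)\|_F^2)^{1/2}$ and $R=R(\varepsilon)$. For a unit vector $v$, both $|U(v)|$ and $\|V(v)\|_F$ are at most one. The variable $R^2$ is a weighted sum of $\chi^2_1$ variables with total weight 2. So each moment of $R$ has a bound that does not depend on the design or the dimensions.

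If $\Pi$ has full rank, let $\bar\lambda$ be its smallest singular value, and scale $a$ so that $|\bar\omega|=1$. Then $\bar\sigma\le1$. Put $\gamma=1/(\bar\lambda\bar\sigma)$, so that $\gamma^{-2}$ is the population counterpart of $G$. If $\Pi$ is rank deficient, set $1/\gamma=0$.

*Step 1: expansion.* Let $\Pi$ have full rank, and suppose $x=R/\bar\lambda\le1/2$. Along the path $\Pi+sV$, the derivatives of $X^+$ and $P$ are

$$-X^+VX^++(X'X)^{-1}V'(I-P)\qquad\text{and}\qquad (I-P)VX^++(X^+)'V'(I-P).$$

Their operator norms are $O(x/\bar\lambda)$ and $O(x)$. So in (11), $\|L\|=O(x)$ and $\|\dot L\|=O(x^2)$. Taylor's theorem gives

$$\omega=\bar\omega+\omega^{(1)}(\varepsilon)+O(x^2),\qquad \delta=\Pi^+U+O(x^2).$$

Here $\omega^{(1)}$ is linear, and $|\omega^{(1)}(v)|\le R(v)/\bar\lambda$ by (12).

By (6), $SE=|g|$, where the vector $g$ is defined by $g'v=\omega'(U(v)-V(v)\delta)$. Let $e$ be the unit vector with $Z=e'\varepsilon$. Then

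$$g=\bar\sigma e+g^{(1)}(\varepsilon)+O(x^2), \tag{13}$$

where $g^{(1)}$ is linear and $|g^{(1)}(v)|\le2R(v)/\bar\lambda$.

If $\gamma R\le2\eta_0$, then $x=\bar\sigma\gamma R$ is small and $x^2/\bar\sigma\le\gamma^2R^2$. Dividing $\omega'U$ by $|g|$ gives

$$t=Z+T(\varepsilon)+O\big(\gamma^2R^2(R+|Z|)\big), \tag{14}$$

where

$$T(\varepsilon)=\frac{\omega^{(1)}(\varepsilon)'U(\varepsilon)-Z\,e'g^{(1)}(\varepsilon)}{\bar\sigma}.$$

Note that $T(\varepsilon)=B(\varepsilon,\varepsilon)$ for a bilinear form $B$ satisfying $|B(v,w)|\le2\gamma R(v)\,(R(w)+|e'w|)$.

*Step 2: the first-order terms cancel.* We show that, for full-rank $\Pi$ and $c\in[z,z+1]$,

$$\Pr[\,|t|>c\,]\le2\bar\Phi(c)+C_1\gamma^2 . \tag{15}$$

The cancellation is the familiar one for two-sided tests (Rothenberg 1984). What we need is a remainder that is uniform over designs and dimensions.

Write $\varepsilon=Ze+\xi$, with $\xi$ independent of $Z$, and put $H=1+R(\xi)$. The moments of $H$ are uniformly bounded, and $R\le H+\sqrt2|Z|$. By Markov's inequality, the event

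$$\mathcal E=\{\gamma(H+|Z|)^2\le\eta_0\}$$

fails with probability at most $C\gamma^2$.

Put $T_\pm=T(\pm ce+\xi)$, so that $|T_\pm|\le C\gamma H^2$. On $\mathcal E$, (14) gives $|t-Z|\le C\gamma(H+|Z|)^2\le1$, and also $|T_\pm|\le1$. We claim that, on $\mathcal E$,

$$t>c\quad\Longrightarrow\quad Z>c-T_+-C\gamma^2H^3. \tag{16}$$

This is trivial if $Z>c+|T_+|$. Otherwise $t>c$ forces $|Z-c|\le1$. It follows that $|t-Z|\le C\gamma H^2$, and hence that $|Z-c|\le C\gamma H^2$. By the bound on $B$,

$$|T(\varepsilon)-T_+|\le C\gamma H|Z-c|\le C\gamma^2H^3.$$

Now (14) gives (16). The same argument shows that $t<-c$ implies $Z<-c-T_-+C\gamma^2H^3$.

Because $T$ is even, $T_-=T(ce-\xi)$. So $(T_-,H)$ has the same distribution as $(T_+,H)$. Conditioning on $\xi$ gives

$$\Pr[\,|t|>c\,]\le C\gamma^2+E\big[\bar\Phi(c-T_+-C\gamma^2H^3)+\bar\Phi(c+T_+-C\gamma^2H^3)\big].$$

The first two derivatives of $\bar\Phi$ are bounded, and the terms linear in $T_+$ cancel. The expectation is therefore at most $2\bar\Phi(c)+C\,E[T_+^2+\gamma^2H^3]$. This proves (15).

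*Step 3: $G$ is not much larger than $\gamma^{-2}$.* In every design,

$$\sqrt G\le2/\gamma+C_2R. \tag{17}$$

If $\Pi$ is rank deficient, then $\sqrt G\le\lambda\le R$. If $\Pi$ has full rank and $x>\eta_0$, then $\sqrt G\le\bar\lambda+R\le(1+1/\eta_0)R$.

If $x\le\eta_0$, then $\hat s$, $|\omega|$ and $\lambda/\bar\lambda$ are all $1+O(x)$, and $SE\le\bar\sigma+Cx$ by (13). So (7) gives $\sqrt G\le2\bar\lambda(\bar\sigma+Cx)$, which is (17).

*Step 4: validity.* Choose

$$K=\frac{9(C_1+2C_2^2)}{2\varphi(z+1)},\qquad \bar G=\max\{2K,\ 8C_2^2/\alpha\}.$$

Suppose first that $1/\gamma\le\sqrt{\bar G}/4$. By (17) and $ER^2=2$,

$$\Pr[G>\bar G]\le\Pr\big[C_2R>\sqrt{\bar G}/2\big]\le\alpha.$$

Otherwise $\gamma^2<16/\bar G$, so $K\gamma^2/9\le1$. By (17), $G\le9/\gamma^2$ except on an event of probability at most $2C_2^2\gamma^2$. By (15), the rejection probability is at most

$$2\bar\Phi(z+K\gamma^2/9)+(C_1+2C_2^2)\gamma^2\ \le\ \alpha-\tfrac29\varphi(z+1)K\gamma^2+(C_1+2C_2^2)\gamma^2\ =\ \alpha .$$

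*Step 5: the rate is sharp.* Let $k>p$, and use the designs of Result 1a with $\Sigma_V=I$. Let $M\to\infty$ and then $\eta\to0$. In this limit $F/M^2\to1/k$, $M|\omega|\to1$ and $\operatorname{tr}\Sigma(\hat\beta)\to k-p$. Hence

$$G\to\frac{m^2+Q}{kp(k-p)}\ \ge\ \frac{m^2}{kp(k-p)}.$$

If $c(G)=z+o(1/G)$, the size is therefore at least (3) evaluated at some $c=z+o(m^{-2})$. By (8), this exceeds $\alpha$ for large $m$. ∎

## 5 Conclusion and Extensions

The single-instrument model is the only linear IV model in which the first stage can justify the usual robust $t$-test. With one regressor and several instruments, a $tF$ procedure exists, but its critical values must be of order $\sqrt k$. With several regressors, they must be very large in the just-identified case, and they do not exist in the over-identified case. The missing information is the size of the robust standard error relative to its homoskedastic benchmark. Once that ratio is combined with $F$, one critical value function covers all linear IV models.

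These findings do not contradict the bias-based tests of Montiel Olea and Pflueger (2013) and Lewis and Mertens (2025). Those tests compare the bias with a benchmark that reflects the overall noise in the outcome equation. The size of a $t$-test depends on the bias relative to the standard error, and the standard error can be far smaller than that benchmark.

Results 1b and 2b are related to the known fragility of Wald tests of nonlinear restrictions (Lafontaine and White 1986; Drton and Xiao 2016). They show that this fragility arises for a plain coefficient in a linear model with a strong first stage.

Several questions remain open. We have bounded $c^*(k,p)$ but have not computed it exactly, and the two bounds in Result 2b are far apart numerically. The size-one result and the exponential lower bound use designs with clustered errors, and we have not determined $c^*$ for $p\ge2$ under heteroskedasticity alone. Finally, Result 3a is conservative, and we have not evaluated the constants in Result 3b. Finding a critical value function of $G$ that is as tight as LMMP's is for one instrument would be the most useful next step for practice.
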